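\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\GG}{\mathcal{G}}
\newcommand{\had}{\text{had}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\MeV}{\,\text{MeV}}

\title{Which hadronic contributions to $h\to\gamma\gamma$\\ survive the chiral limit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadronic effects in the $h\to\gamma\gamma$ decay width have been estimated dispersively to be at most about $4\cdot10^{-5}$, and their leading part has since been attributed to the Yukawa couplings of the light quarks. We show that two further contributions arise at the same order, $1/m_h^2$, and that neither involves a light-quark mass. One is the gluon-condensate correction to the charm and bottom loops. The other comes from the top-induced coupling of the Higgs boson to gluons and probes the twist-three distribution amplitude of the photon. We calculate both in closed form at leading order and resum the leading logarithms in all three terms. The width is found to increase by $(7.3\pm2.0)\cdot10^{-6}$, of which $(1.1\pm0.8)\cdot10^{-6}$ persists for massless light quarks. The latter part is about twenty times smaller than the trace-anomaly term that dominates the dispersive estimate.
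\end{abstract}

\section{Introduction}

The diphoton width of the Higgs boson is predicted in the Standard Model~(SM) with an uncertainty of about $1.7\%$~\cite{DH}. This prediction is purely perturbative. A real photon, however, has a hadronic component, so the amplitude also contains terms that depend on the QCD scale $\Lambda$. Their size has to be known before percent-level measurements can be interpreted.

Four recent papers address this question. Reference~\cite{HJ} found no contribution from pseudoscalar mesons, while~\cite{Knecht} obtained an effect of a few percent in a meson-dominance model. Haisch~\cite{Haisch} inserted two-meson states into a dispersion relation, cut it off at $s=4\GeV^2$ and discarded all phases. This gave the conservative estimate $|\delta_\had|\simeq4.4\cdot10^{-5}$ for the relative shift of the width, with the largest share coming from the QCD trace anomaly. Khodjamirian, Melnikov and Vainshtein~\cite{KMV} then used the light-cone expansion to identify a term of order $m_q\Lambda/m_h^2$, governed by the twist-two distribution amplitude~(DA) of the photon. Neglecting running, they put the effect at ${\cal O}(10^{-5})$, and they concluded that non-perturbative corrections are suppressed by the light-quark Yukawa couplings.

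The last two results have similar sizes but different origins. The gluonic term that dominates in~\cite{Haisch} is induced by the heavy quarks and has no counterpart in~\cite{KMV}. In this article we calculate the hadronic corrections associated with the heavy quarks directly at $s=m_h^2$. We find terms of order $\Lambda^4/(m_c^2m_h^2)$ and $\alpha_s\Lambda^2/m_h^2$, given in~\eqref{eq:CQ}, \eqref{eq:CQRG} and~\eqref{eq:Ct}. They have the same power of $m_h$ as the term of~\cite{KMV} and do not vanish in the chiral limit. To our knowledge neither has been considered before. Together with the renormalization-group~(RG) improved light-quark term, they fix the sign of the hadronic correction and its size to about $30\%$.

Section~\ref{sec:pre} defines the quantity to be computed and collects the known ingredients. Section~\ref{sec:np} derives the three contributions. Section~\ref{sec:pheno} gives the numerical results and explains their limitations, and Section~\ref{sec:concl} concludes. The gluon-condensate calculation is carried out in Appendix~\ref{app:GG}. Appendix~\ref{app:tw3} fixes the signs of the twist-three DA.

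\section{Preliminaries}
\label{sec:pre}

At the scale $m_h$ five quark flavors are active, and the Higgs field couples to QCD through~\cite{SVVZ}
\begin{equation}\label{eq:L}
{\cal L}=\frac hv\,{\cal O}\,,\qquad
{\cal O}=-\sum_{q=u,d,s,c,b}m_q\,\bar qq+\frac{\alpha_s}{12\pi}\,G^a_{\mu\nu}G^{a,\mu\nu}\,.
\end{equation}
The last term comes from the top quark. Finite-$m_t$ corrections to it are irrelevant at our accuracy. We use $D_\mu=\partial_\mu-igA_\mu-iee_q{\cal A}_\mu$, and polarization vectors orthogonal to both photon momenta $k_{1,2}$. As in~\cite{Haisch}, amplitudes are expressed as coefficients of $F_{\mu\nu}F^{\mu\nu}\,h/v$:
\begin{equation}\label{eq:Cdef}
\langle\gamma\gamma|{\cal O}|0\rangle=-2s\,\epsilon_1^*\!\cdot\epsilon_2^*\;C(s)\,,\qquad s=2k_1\!\cdot k_2=m_h^2\,.
\end{equation}
In this normalization the perturbative SM amplitude is $C_{\gamma\gamma}\simeq-1.90\cdot10^{-3}$~\cite{DH,Haisch}.

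We call $C^\had$ the part of $C$ that carries positive powers of $\Lambda$, and define
\begin{equation}\label{eq:delta}
\delta_\had=\frac{2\,\text{Re}\,C^\had}{C_{\gamma\gamma}}\,.
\end{equation}
We work at first order in $\alpha$ and in $1/m_h^2$. For each coupling in~\eqref{eq:L} we keep the lowest order in $\alpha_s$, in $m_{u,d,s}$ and in $1/m_{c,b}$. The ordinary triangle diagrams of order $m_q^2$ are thus not part of $C^\had$. We return to the strange-quark triangle in Section~\ref{sec:pheno}.

The twist-two DA of the photon is defined by~\cite{BBKol,BBK}
\begin{equation}\label{eq:tw2}
\langle\gamma(k,\epsilon)|\bar q(zn)\,n^\mu\sigma_{\mu\rho}\,q(-zn)|0\rangle
=iee_q\,(n\!\cdot\!k)\,\epsilon^*_\rho\int_0^1\!du\;e^{i(2u-1)z\,n\cdot k}\,\varphi_q(u,\mu)\,.
\end{equation}
Here $n^2=0$, the index $\rho$ is transverse, and gauge links are implied. For massless quarks $\int du\,\varphi_q=\tau\equiv\chi\langle\bar qq\rangle<0$, where $\chi$ is the magnetic susceptibility of the quark condensate. With $\bar u=1-u$ we expand
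\begin{equation}\label{eq:geg}
m_q(\mu)\,\varphi_q(u,\mu)=6u\bar u\sum_{n\ \text{even}}b_n(\mu)\,C_n^{3/2}(2u-1)\,.
\end{equation}
The one-loop anomalous dimensions are $3C_F$ for the mass and $C_F(4H_{n+1}-3)$ for the $n$-th moment~\cite{BBK}, where $H_n$ denotes the harmonic numbers. Hence
\begin{equation}\label{eq:RG}
b_n(m_h)=e^{-aH_{n+1}}\,b_n(\mu_0)\,,\qquad a=4C_F\,\ell\,,\qquad
\ell=\int_{\mu_0^2}^{m_h^2}\frac{d\mu^2}{\mu^2}\,\frac{\alpha_s(\mu)}{4\pi}\,.
\end{equation}
The same evolution is used for $h\to V\gamma$ in~\cite{KN}.

We also need the twist-three DA. Let $\alpha_1$, $\alpha_2$ and $\alpha_g=1-\alpha_1-\alpha_2$ be the momentum fractions of the quark, the antiquark and the gluon. A subscript $\alpha$ denotes the corresponding Fourier component of the light-ray operator. Then
\begin{gather}
\langle\gamma(k,\epsilon)|\bar q\,\slashed n\gamma_\perp^\rho\gamma_\perp^\nu\,gn^\mu G_{\mu\nu}\,q|0\rangle_\alpha
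=-iee_q\,f_{3\gamma}\,(n\!\cdot\!k)^2\,\epsilon^{*\rho}\,\Phi(\alpha_1,\alpha_2)\,,\label{eq:tw3}\\
\Phi=360\,\alpha_1\alpha_2\alpha_g^2\left[1+\frac{\omega^A}2\,(7\alpha_g-3)+\frac{3\omega^V}2\,(\alpha_1-\alpha_2)+\dots\right],\label{eq:Phi}
\end{gather}
where the dots stand for higher conformal spins. By charge conjugation, interchanging $\gamma_\perp^\rho$ and $\gamma_\perp^\nu$ replaces $\Phi(\alpha_1,\alpha_2)$ by $-\Phi(\alpha_2,\alpha_1)$. Appendix~\ref{app:tw3} shows that $f_{3\gamma}$ and $\omega^{V,A}$ are the parameters of~\cite{BBK}. They evolve as~\cite{BBK,BBKT}
\begin{equation}\label{eq:RG3}
\frac{df_{3\gamma}}{d\ell}=-\frac{77}9\,f_{3\gamma}\,,\qquad
\frac d{d\ell}\begin{pmatrix}\omega^V-\omega^A\\ \omega^V+\omega^A\end{pmatrix}
=-\begin{pmatrix}2&-10/9\\-16/9&11/3\end{pmatrix}
\begin{pmatrix}\omega^V-\omega^A\\ \omega^V+\omega^A\end{pmatrix}.
\end{equation}
Because $e_u+e_d+e_s=0$, the photon has no flavor-singlet component in the chiral limit, and mixing with three-gluon operators plays no role.

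\section{Non-perturbative effects}
\label{sec:np}

Suppose that photon~1 is formed at long distances from collinear partons, while photon~2 is radiated at short distances. Let the quark and the antiquark carry the momenta $\alpha_1k_1$ and $\alpha_2k_1$. The quark propagator next to the photon vertex then has virtuality $\alpha_1s$ or $\alpha_2s$. The emission acts on a quark bilinear as
\begin{equation}\label{eq:emit}
\bar q\,\Gamma q\;\to\;-\frac{ee_q}s\;\bar q\left[\frac{\slashed\epsilon_2^*\slashed k_2\,\Gamma}{\alpha_1}-\frac{\Gamma\,\slashed k_2\slashed\epsilon_2^*}{\alpha_2}\right]q\,.
\end{equation}
Terms with $\slashed k_1$ have been dropped because they vanish on the collinear spinors.

\paragraph{Light quarks.}
Set $\Gamma=1$ in~\eqref{eq:emit}, insert~\eqref{eq:tw2} with $n=k_2$, and add the contribution with the two photons interchanged. This gives $\langle\gamma\gamma|\bar qq|0\rangle=e^2e_q^2\,\epsilon_1^*\!\cdot\epsilon_2^*\int du\,\varphi_q/(u\bar u)$, and therefore
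\begin{equation}\label{eq:Cq}
C_q=\frac{2\pi\alpha e_q^2}{m_h^2}\int_0^1\!du\,\frac{m_q\varphi_q(u,m_h)}{u\bar u}
=\frac{12\pi\alpha e_q^2}{m_h^2}\sum_{n\ \text{even}}e^{-aH_{n+1}}\,b_n(\mu_0)\,.
\end{equation}
For $\varphi_q=6u\bar u\,\tau$ and $a=0$ this is the amplitude found in~\cite{KMV}. It corresponds to the collinear term in the factorization formula of~\cite{LN}.

We will also need a DA that is flat at the scale $\mu_0$. The Gegenbauer coefficients of the constant function are $2(2n+3)/[3(n+1)(n+2)]$. For $m_q\varphi_q=1$ the evolved integral in~\eqref{eq:Cq} is thus
\begin{equation}\label{eq:S}
S(a)=4\sum_{n\ \text{even}}\left(\frac1{n+1}+\frac1{n+2}\right)e^{-aH_{n+1}}\,,
\end{equation}
to be compared with $6e^{-a}$ for the shape $6u\bar u$. The terms fall off as $n^{-1-a}$, so the sum converges for every $a>0$.

\paragraph{Charm and bottom quarks.}
A heavy quark $Q$ of mass $m_Q$ feels the QCD vacuum through the gluon condensate $\GG=\langle(\alpha_s/\pi)\,G^a_{\mu\nu}G^{a,\mu\nu}\rangle$~\cite{SVZ}. Such corrections to heavy-quark triangles have been studied below threshold for charmonium sum rules (see~\cite{RRY} and references therein). Here they are needed far above threshold. The calculation in Appendix~\ref{app:GG}, which is valid for arbitrary $s$, gives
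\begin{gather}
C_Q=\frac{\pi\alpha e_Q^2}{12}\,\frac{\GG}{m_Q^4}\,F\!\left(\frac s{m_Q^2}\right),\qquad F(\rho)=\sum_{n=0}^\infty c_n\,\rho^n\,,\label{eq:CQexact}\\
c_n=-\frac{\Gamma(n+1)^2}{\Gamma(2n+2)}\;\frac{9n^3+43n^2+64n+24}{4(2n+3)(2n+5)}\,.\label{eq:cn}
\end{gather}
The series converges for $|\rho|<4$. It is continued to the cut plane by
\begin{equation}
F(\rho)=-\frac1{2\pi i}\int_{-1/2-i\infty}^{-1/2+i\infty}\!d\nu\;\frac{\pi}{\sin\pi\nu}\;c_\nu\,(-\rho)^\nu\,.
\end{equation}
For large $|\rho|$ we shift the contour to the left. The first singularity lies at $\nu=-1$, where $c_{-1+\varepsilon}=1/\varepsilon-7/2+{\cal O}(\varepsilon)$, and the next one at $\nu=-2$. Up to relative corrections of order $m_Q^2/m_h^2$, we obtain
\begin{equation}\label{eq:CQ}
C_Q=-\frac{\pi\alpha e_Q^2}{12}\,\frac{\GG}{m_Q^2\,m_h^2}\left[\ln\frac{m_h^2}{m_Q^2}-i\pi-\frac72\right].
\end{equation}
Although the condensate has dimension four, only two powers of $m_h$ suppress it. The other two are supplied by $m_Q$.

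The reason is that the condensate modifies the $Q\bar Q$ component of the photon. Appendix~\ref{app:GG} also shows that the non-perturbative part of the DA is
\begin{equation}\label{eq:phiQ}
m_Q\,\varphi_Q(u,m_Q)=-\frac{\GG}{24\,m_Q^2}\,(2u-1)^2\,.
\end{equation}
This function does not vanish at the end points, so at fixed order the integral in~\eqref{eq:Cq} diverges. Cutting it off at $u,\bar u\sim m_Q/m_h$, where the quark exchanged between the photons becomes soft, reproduces the logarithm in~\eqref{eq:CQ} with the correct coefficient.

RG evolution removes the divergence. Writing $(2u-1)^2=1-4u\bar u$ and using~\eqref{eq:Cq} and~\eqref{eq:S} with $\mu_0=m_Q$, we find
\begin{equation}\label{eq:CQRG}
C_Q^{\text{RG}}=-\frac{\pi\alpha e_Q^2}{12}\,\frac{\GG}{m_Q^2\,m_h^2}\,\Big[S(a)-4e^{-a}\Big]\,.
\end{equation}
This is the leading-order result in RG-improved perturbation theory, in which $a$ is counted as ${\cal O}(1)$. In that counting the soft region is suppressed by an $a$-dependent power of $m_Q/m_h$.

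\paragraph{Top quark.}
The gluonic operator in~\eqref{eq:L} conserves chirality, and a real photon has no chiral-even DA of twist two~\cite{BBK}. A term of order $\Lambda^2/m_h^2$ can then arise from collinear partons in two ways.

In the first, both photons are formed through the chiral-odd DA~\eqref{eq:tw2}. Photons from a scalar decay have equal helicities. Both quark pairs would therefore have to be of the type $\bar q_Rq_L$, or both of the type $\bar q_Lq_R$. A massless hard kernel cannot produce this, so the contribution vanishes.

In the second, one photon is pointlike and the other is formed through a twist-three DA. The two-particle and three-gluon DAs enter only through loop diagrams, at order $\alpha_s^2$. Configurations in which both gluons convert into a photon and a soft quark pair also start at order $\alpha_s^2$. At order $\alpha_s$ only the tree process $h\to gg^*\to g\,q\bar q\gamma$ remains, with $g$, $q$ and $\bar q$ collinear to $k_1$.

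To evaluate it, we split the gluon field into a collinear background and a hard field $a_\nu$. The part of $G^a_{\mu\nu}G^{a,\mu\nu}$ linear in $a_\nu$ is $4G^{a,\mu\nu}(D_\mu a_\nu)^a$. The hard gluon has momentum $P=k_2+(\alpha_1+\alpha_2)k_1$, with $P^2=(\alpha_1+\alpha_2)s$. Contracting it with the quark current gives $a^a_\nu=g\,\bar q\gamma_\nu T^aq/P^2$. At twist three, $P_\mu G^{\mu\nu}$ reduces to $k_{2\mu}G^{\mu\nu}$ with transverse $\nu$. Using~\eqref{eq:emit} with $\Gamma=\gamma_{\perp\nu}T^a$, we get
\begin{equation}
G^a_{\mu\nu}G^{a,\mu\nu}\;\to\;\sum_q\frac{4i\,ee_q}{s^2(\alpha_1+\alpha_2)}\;
\bar q\,gk_{2\mu}G^{\mu\nu}\,\slashed k_2\left[\frac{\slashed\epsilon_2^*\gamma_{\perp\nu}}{\alpha_1}-\frac{\gamma_{\perp\nu}\slashed\epsilon_2^*}{\alpha_2}\right]q\,.
\end{equation}
We now insert~\eqref{eq:tw3} with $n\cdot k_1=s/2$. The two terms in the bracket contribute equally, and interchanging the photons gives another factor of two:
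\begin{equation}
\langle\gamma\gamma|G^a_{\mu\nu}G^{a,\mu\nu}|0\rangle=4e^2\sum_qe_q^2\,f_{3\gamma}\,J\;\epsilon_1^*\!\cdot\epsilon_2^*\,,\qquad
J=\int\!d\alpha_1d\alpha_2\,\frac{\Phi(\alpha_1,\alpha_2)}{\alpha_1(\alpha_1+\alpha_2)}\,.
\end{equation}
The integral converges for each conformal partial wave, and~\eqref{eq:Phi} gives $J=15+9\omega^A-3\omega^V$. The light flavors have $\sum_qe_q^2=2/3$. The terms with $q=c,b$ are ${\cal O}(\alpha_s)$ corrections to~\eqref{eq:CQ} and are dropped. Thus
\begin{equation}\label{eq:Ct}
C_t=-\frac{4\alpha\,\alpha_s}{3}\,\frac{f_{3\gamma}}{m_h^2}\,\big(5+3\omega^A-\omega^V+\dots\big)\,,
\end{equation}
with all parameters evaluated at $\mu=m_h$. The full correction is $C^\had=\sum_{q=u,d,s}C_q+C_c+C_b+C_t$.

\section{Phenomenological analysis}
\label{sec:pheno}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Value & Parameter & Value\\ \hline
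$\alpha$ & $1/137.036$ & $\tau(2\GeV)$ & $-(45\pm5)\MeV$\\
$m_h$ & $125.2\GeV$ & $\GG$ & $(0.012\pm0.006)\GeV^4$\\
$m_{u,d,s}(2\GeV)$ & $2.16,\ 4.70,\ 93.5\MeV$ & $f_{3\gamma}(1\GeV)$ & $-(4\pm2)\cdot10^{-3}\GeV^2$\\
$m_c(m_c)$ & $1.273\GeV$ & $\omega^V(1\GeV)$ & $3.8\pm1.8$\\
$m_b(m_b)$ & $4.183\GeV$ & $\omega^A(1\GeV)$ & $-2.1\pm1.0$\\ \hline
\end{tabular}
\caption{Input parameters. The left half is the same as in~\cite{Haisch}. The value of $\tau$ follows the lattice result~\cite{BEP} for the chiral limit, and that of $\GG$ follows~\cite{SVZ}. Both errors have been enlarged. The twist-three parameters are from~\cite{BBK}.}
\label{tab:in}
\end{table}

Our inputs are listed in Table~\ref{tab:in}. For $\mu_0=1\GeV$, $m_c$, $2\GeV$ and $m_b$ we take $\alpha_s=0.48$, $0.385$, $0.30$ and $0.225$, and we set $\alpha_s(m_h)=0.113$. Integrating~\eqref{eq:RG} with the one-loop beta function between thresholds gives $a=0.95$, $0.82$, $0.66$ and $0.48$, respectively. To evaluate~\eqref{eq:S} it suffices to sum the terms with $n\le8$ and to replace the rest by an integral, which equals $4e^{-a\gamma_E}\,10.5^{-a}/a$. This gives $S=3.29$, $4.02$ and $7.75$ for $\mu_0=1\GeV$, $m_c$ and $m_b$.

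We start with the light quarks. Without running and with the asymptotic DA, as in~\cite{KMV}, equation~\eqref{eq:Cq} yields $-9.4\cdot10^{-9}$. Evolution from $2\GeV$ reduces this to $-4.8\cdot10^{-9}$. The shape of the DA at low scales is not well known: sum rules suggest the asymptotic form~\cite{BBKol}, whereas the instanton model gives a nearly flat one~\cite{Petrov}. A DA that is flat at $1\GeV$ increases the result by the factor $S(a)/(6e^{-a})=1.42$, to $-6.9\cdot10^{-9}$. We use the midpoint of the two values and take half their difference as an uncertainty. To this we add in quadrature the error of $\tau$, and $20\%$ for higher orders and the soft region.

For the charm quark the real part of the fixed-order result~\eqref{eq:CQ} is $-2.3\cdot10^{-9}$. Resummation replaces the real part of the bracket, $5.68$, by $2.26$, so that $C_c^{\text{RG}}=-9.1\cdot10^{-10}$. The bottom quark adds $-5\cdot10^{-11}$.

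The neglected soft region can be estimated with the double-logarithmic Sudakov factor of the soft-quark triangle~\cite{AWY,LN}. With $L=\ln(m_h^2/m_c^2)$, this factor replaces the end-point contribution $4/a=4.9$ by $\int_0^Ld\xi\,\exp[-a\xi(1-\xi/L)/2]=5.1$. The change is small compared with the error of $\GG$. We assign a further $50\%$ to corrections in $\alpha_s(m_c)$ and $\Lambda^2/m_c^2$.

For the top quark, solving~\eqref{eq:RG3} with $\ell=0.179$ gives $f_{3\gamma}(m_h)=0.217\,f_{3\gamma}(1\GeV)$ and
\begin{equation}
C_t=6.1\cdot10^{-11}\,\Big[5+1.54\,\omega^A(1\GeV)-0.95\,\omega^V(1\GeV)\Big]=-1.1\cdot10^{-10}\,.
\end{equation}
The first two conformal spins largely cancel, so the sign of $C_t$ is not determined. We take the shift caused by dropping $\omega^{V,A}$ altogether, $4\cdot10^{-10}$, as its uncertainty. This is well above the parametric error.

\begin{table}[t]
\centering
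\begin{tabular}{|c|c|c|c|}
\hline
Coupling & Scaling & $10^9\,C^\had$ & $10^6\,\delta_\had$\\ \hline
$u,d,s$ & $m_q\,\tau/m_h^2$ & $-5.8\pm1.7$ & $6.2\pm1.8$\\
$c,b$ & $\GG/(m_Q^2m_h^2)$ & $-1.0\pm0.7$ & $1.0\pm0.7$\\
$t$ & $\alpha_sf_{3\gamma}/m_h^2$ & $-0.1\pm0.4$ & $0.1\pm0.4$\\ \hline
Sum & & $-6.9\pm1.9$ & $7.3\pm2.0$\\ \hline
\end{tabular}
\caption{RG-improved hadronic contributions to the amplitude and to the decay width.}
\label{tab:out}
\end{table}

Table~\ref{tab:out} collects the three terms. Our final result is
\begin{equation}\label{eq:final}
\delta_\had=+(7.3\pm2.0)\cdot10^{-6}\,,\qquad
\delta_\had\big|_{m_{u,d,s}=0}=+(1.1\pm0.8)\cdot10^{-6}\,.
\end{equation}

The first number is six times smaller than the estimate of~\cite{Haisch}. The difference is largest for the gluonic part. In~\cite{Haisch} the trace anomaly contributes $2.2\cdot10^{-8}$ to the amplitude, whereas the three heavy quarks together give about $1.1\cdot10^{-9}$ here. This does not contradict~\cite{Haisch}, whose result was meant as an upper estimate. Besides discarding phases, a dispersion integral truncated at $s_0\ll m_h^2$ measures
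\begin{equation}
-\frac1{\pi m_h^2}\int_0^{s_0}\!ds\;\text{Im}\,C(s)\,,
\end{equation}
which is not the coefficient of the power correction. For example, $C\propto\ln(-s)$ has no power correction at all, yet its truncated integral is proportional to $s_0/m_h^2$. That term cancels against the region $s>s_0$. Our calculation needs no such cut-off and does not truncate the sum over hadronic states.

The limitations of~\eqref{eq:final} are as follows. The quoted errors are estimates and not bounds. For the light quarks the soft end-point contribution is modeled through the shape of the DA and is not calculated. The twist-three formula has been derived at tree level, and we have not proved its factorization to all orders. As usual, $\GG$ and $f_{3\gamma}$ are defined only together with a prescription for the perturbative series. Power corrections to electroweak two-loop diagrams are of order $\alpha^2$ and have been omitted.

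Finally, the strange-quark triangle of order $m_s^2$ is comparable in size to $C^\had$, and its logarithms are cut off by confinement. One may prefer to count its long-distance part as hadronic. To do so, one replaces $\tau$ for the strange quark by its value at the physical mass, $\tau_s(2\GeV)\simeq-68\MeV$~\cite{BEP}. This raises the first row of Table~\ref{tab:out} by about $45\%$ and the total to $\delta_\had\simeq1.0\cdot10^{-5}$. The heavy-quark terms are unaffected.

\section{Conclusions}
\label{sec:concl}

We have determined the leading hadronic correction to $h\to\gamma\gamma$ for each of the Higgs couplings to quarks. All of them scale as $1/m_h^2$, and only those of the light quarks vanish in the chiral limit. The charm and bottom couplings contribute through the gluon condensate, and the top coupling through the twist-three DA of the photon. Suppression by light-quark Yukawa couplings is therefore not a general property of non-perturbative effects in this decay, although the strange quark gives the largest term for physical masses.

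The combined effect increases the width by about $7\cdot10^{-6}$. This replaces the upper estimate of~\cite{Haisch} and the order of magnitude given in~\cite{KMV} by a prediction with a definite sign, and it confirms their conclusion that hadronic effects are negligible at colliders. The heavy-quark calculation also provides a controlled example of a non-perturbative photon DA that does not vanish at the end points.

A lattice determination of the shape of the light-quark DA would reduce the present uncertainty. The DAs~\eqref{eq:phiQ} and~\eqref{eq:tw3} should also generate chirally unsuppressed terms in $h\to\gamma Z$, which can be obtained by the same method.

\appendix

\section{Heavy-quark loop in the gluon background}
\label{app:GG}

We work in Euclidean space and write $m=m_Q$. The scalar density in a background field is
\begin{equation}
\langle\bar QQ(0)\rangle=-m\int_0^\infty\!dT\,e^{-m^2T}\,\text{tr}\,\langle0|e^{T\slashed D^2}|0\rangle\,.
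\end{equation}
We use the worldline representation of the heat kernel~\cite{Schubert}, with a path $X(\tau)$ pinned at the Higgs vertex and Grassmann variables $\psi(\tau)$ for the spin. Each photon inserts
\begin{equation}
V_i=\int_0^T\!d\tau_i\,\big(\epsilon_i\!\cdot\!\dot X+2i\,\epsilon_i\!\cdot\!\psi\;k_i\!\cdot\!\psi\big)\,e^{ik_i\cdot X}\,.
\end{equation}
Let $\eta=\epsilon_1\cdot\epsilon_2$, $\kappa=k_1\cdot k_2=-s/2$ and $t=T\kappa$. The quark loop is then
\begin{equation}\label{eq:master}
C=\frac{\alpha e_Q^2}{2\pi}\,m^2\,\text{tr}_c\!\int_0^\infty\!dT\,e^{-m^2T}\,\frac{\langle V_1V_2\rangle}{2T^2\eta\kappa}\,,
\end{equation}
where $\text{tr}_c$ is the color trace.

At dimension four the gluon field may be treated as constant and abelian. With $Z_{\mu\nu}=gTG_{\mu\nu}$, the vacuum average is
\begin{equation}\label{eq:avg}
\langle Z_{\mu\nu}Z_{\rho\sigma}\rangle=\zeta\,(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})\,,\qquad
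\text{tr}_c\,\zeta=\frac{\pi^2}6\,T^2\GG\,.
\end{equation}
In particular $\langle Z^2\rangle=-3\zeta\,\mathbf 1$ and $\langle(k_1Zk_2)^2\rangle=-\zeta\kappa^2$. Moreover, $\langle(\epsilon_1Zk_i)(\epsilon_2Zk_j)\rangle=\zeta\eta\,k_i\cdot k_j$ and $\langle(\epsilon_1Z\epsilon_2)(k_1Zk_2)\rangle=0$.

The two orderings of the photons contribute equally. For $\tau_1>\tau_2$ we define
\begin{equation}
x=1-\frac{\tau_1}T\,,\quad y=\frac{\tau_2}T\,,\quad p=xy\,,\quad r=x+y\,,\quad z=1-r\,,\quad w=1-2z\,.
\end{equation}
The Green functions in the constant field are
\begin{equation}\label{eq:green}
\Delta\equiv\langle X(\tau_1)X(\tau_2)\rangle=2T\,\frac{\sin(xZ)\sin(yZ)}{Z\sin Z}\,e^{izZ}\,,\qquad
\langle\psi(\tau_1)\psi(\tau_2)\rangle=\frac{e^{-iwZ}}{2\cos Z}\,.
\end{equation}
At coincident points the second one equals $-(i/2)\tan Z$. The functional determinant is $\det^{1/2}(Z\cot Z)\to1+2\zeta$. Through order $\zeta$, Wick's theorem produces four ingredients.

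\begin{enumerate}
\item The factor $e^{-k_1\Delta k_2}$ times the determinant averages to $e^{-2tp}(1+\zeta N)$, where
\begin{equation}
N=2+tp\,(-2+6r-4r^2+2p)+2t^2p^2z^2\,.
\end{equation}

\item Contracting the two velocities gives $2\eta\,\delta(\tau_1-\tau_2)-(2/T)\,\epsilon_1(Z/\sin Z)\,e^{-iwZ}\epsilon_2$. This averages to
\begin{equation}
2\eta\,\delta(\tau_1-\tau_2)-\frac{2\eta}T\left[1+\frac\zeta2\,(3w^2-1)\right].
\end{equation}

\item Contracting $\epsilon_1\cdot\dot X$ with the exponentials, and the spin term of $V_1$ with itself, gives
\begin{equation}
B_1=2y\,(1-2x-y)\,\epsilon_1Zk_2+(1-2x+2x^2)\,\epsilon_1Zk_1\,.
\end{equation}
The quantity $B_2$ follows from $1\leftrightarrow2$ and $x\leftrightarrow y$. Then $\langle B_1B_2\rangle=\zeta\eta\kappa R$, with
\begin{equation}
R=1-2r+2r^2+p\,(4-16r+8r^2)+8p^2\,.
\end{equation}

\item Contracting the two spin terms with each other gives $\eta\kappa\,[1+\zeta(2w^2-3+2twpz)]$. The last term is the cross term with the part of $e^{-k_1\Delta k_2}$ that is linear in $Z$.
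\end{enumerate}
The coefficient of $\zeta$ in $\langle V_1V_2\rangle/(2T\eta)$ is therefore
\begin{equation}
\int_0^1\!dx\,\big[Ne^{-2tp}\big]_{z=0}+\int\!dx\,dy\;e^{-2tp}\Big[-2N-3w^2+1+t\,\big(N+R+2w^2-3+2twpz\big)\Big]\,,
\end{equation}
where $dx\,dy$ runs over the triangle $x,y,z\ge0$. The divergence theorem states that $\int dx\,f|_{z=0}=\int dx\,dy\,(2+x\partial_x+y\partial_y)f$. We apply it to $f=[N+(1-r)(1-3r)]\,e^{-2tp}$, whose added term vanishes at $z=0$. All terms without a factor of $t$ then cancel, as gauge invariance requires. We are left with
\begin{equation}\label{eq:VV}
\frac{\langle V_1V_2\rangle}{2T^2\eta\kappa}=\int\!dx\,dy\;e^{-2tp}\,\big[1-4p+\zeta K\big]\,,\qquad K=K_0+tK_1+t^2K_2\,,
\end{equation}
where
\begin{align}
K_0&=2-10r+10r^2+p\,(-12+18r-20r^2)+16p^2\,,\nonumber\\
K_1&=p\,(-4+12r-8r^2)+p^2\,(18-44r+28r^2)-8p^3\,,\\
K_2&=2p^2\,(1-4p)\,(1-r)^2\,.\nonumber
\end{align}
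The term $1-4p$ is the familiar one-loop triangle.

Next we expand in $t$ and use $\int dx\,dy\,p^nr^j=\beta_n/(2n+j+2)$, with $\beta_n=(n!)^2/(2n+1)!$. This gives $\int dx\,dy\,e^{-2tp}K=\sum_nM_n\,(Ts)^n/n!$, where
\begin{equation}
M_n=\beta_n\left[\frac1{2(n+1)}+\frac1{n+2}-\frac{45}{16(2n+3)}-\frac{21}{16(2n+5)}\right].
\end{equation}
The $T$ integral in~\eqref{eq:master} then yields~\eqref{eq:CQexact} with $c_n=(n+1)(n+2)M_n$, which is~\eqref{eq:cn}.

Operators of higher dimension are not enhanced by powers of $s$. The displacements of the path along $k_1$ and $k_2$ are bounded by $2Tx$ and $2Ty$ times these momenta. In a Lorentz-invariant vacuum they enter only in the combination $Tsp$, which the exponential in~\eqref{eq:VV} keeps of order one. The expansion parameter is thus $\Lambda^2/m^2$.

\paragraph{Distribution amplitude.}
For the operator in~\eqref{eq:tw2} we place the quark fields at $0$ and at a light-like point $X_0\propto n$. The heat kernel is now taken between these two points, and $\slashed n\gamma_\perp^\rho$ becomes an insertion of $2\,n\!\cdot\!\psi\,\psi^\rho$ at $\tau=0$. The path fluctuates around
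\begin{equation}
X_{\text{cl}}(u)=\frac{\sin(uZ)}{\sin Z}\,e^{-i\bar uZ}\,X_0\,,\qquad u=\frac\tau T\,.
\end{equation}
Its classical action averages to zero because $X_0^2=0$.

Let $\lambda=ik\cdot X_0$ and $v=u\bar u$, so that $v'=1-2u$. The plane wave times the determinant gives $e^{\lambda u}[1+\zeta(2+\lambda vv'+\lambda^2v^2/2)]$. Contracting the spin term of the photon with the inserted Dirac structure adds $\zeta(2v'^2-3+\lambda vv')$ to the bracket. The self-contraction of the inserted structure, multiplied by that of the photon vertex, adds $\zeta(1-2v)$. The sum is
\begin{equation}\label{eq:DAint}
\int_0^1\!du\,e^{\lambda u}\Big\{1+\zeta\Big[2-10v+2\lambda vv'+\frac{\lambda^2v^2}2\Big]\Big\}
=\int_0^1\!du\,e^{\lambda u}\Big\{1+\zeta\,(2u-1)^2\Big\}\,,
\end{equation}
where we have integrated by parts and no boundary terms arise. Restoring the free-field normalization,
\begin{equation}
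\varphi_Q(u)=-\frac m{4\pi^2}\,\text{tr}_c\!\int\frac{dT}T\,e^{-m^2T}\,\Big[1+\zeta\,(2u-1)^2\Big]\,.
\end{equation}
The first term is the perturbative DA. The second, together with~\eqref{eq:avg}, gives~\eqref{eq:phiQ}.

\paragraph{Checks.}
The result~\eqref{eq:VV} can be tested in three limits.

At $s=0$ it must follow from the Euler--Heisenberg Lagrangian. With couplings absorbed into the fields, the constant-field heat kernel contains $T^2F^2/6$ and, after averaging, $-T^4F^2G^2/120$. Their ratio is $-3\zeta/5$. This agrees with $M_0=-1/5$ and $\int dx\,dy\,(1-4p)=1/3$.

At threshold, that is for $n\to\infty$, the ratio of the condensate coefficient to the free one tends to $-\pi^2\GG\,n^3/(24m^4)$. This is the known $P$-wave behavior of the scalar-channel moments~\cite{RRY}.

In the collinear region $y\to0$, the $y$ integral of $e^{-2tp}K$ gives $(1-6x+7x^2)/(2tx)$. On the other hand, the convolution with the hard kernel amounts to $\lambda^je^{\lambda u}\to\partial_u^j(1/u)$. It turns the square bracket on the left of~\eqref{eq:DAint} into $(1-6u+7u^2)/u$. The two expressions agree, which checks all terms of $K$ that enter the logarithm and the constant in~\eqref{eq:CQ}.

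\section{Twist-three conventions}
\label{app:tw3}

The signs of three-particle DAs depend on the conventions for $g$, $\gamma_5$ and the Levi-Civita tensor. We fix those in~\eqref{eq:tw3} and~\eqref{eq:Phi} by deriving from them the vector-current DA, which is free of these ambiguities. Reference~\cite{BBK} gives it as
\begin{gather}
\langle\gamma|\bar q(zn)\gamma_\perp^\rho\,q(-zn)|0\rangle=ee_qf_{3\gamma}\,\epsilon^{*\rho}\int_0^1\!du\;e^{i\xi z\,n\cdot k}\,\psi^{(v)}(u)\,,\qquad\xi=2u-1\,,\\
\psi^{(v)}=5\,(3\xi^2-1)+\frac{15}{64}\,(3\omega^V-\omega^A)\,(3-30\xi^2+35\xi^4)\,.\label{eq:psiv}
\end{gather}

Choose $n\cdot A=0$ and $n\cdot k=1$. Split the quark field as $q=q_++q_-$, with $\slashed kq_+=0$ and $\slashed nq_-=0$. In units of $ee_qf_{3\gamma}\epsilon^{*\rho}$, let $U(u)$ be the DA of $2\bar q_+\gamma_\perp^\rho q_-$ and $\Pi(u)$ that of $\bar q_+\slashed n\gamma_\perp^\rho\,i\slashed\partial_\perp q_+$. By~\eqref{eq:tw3}, the DA of $\bar q_+\slashed n\gamma_\perp^\rho\,g\slashed A_\perp q_+$ is $-\Phi/\alpha_g$. Define
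\begin{equation}
Y(u)=\int\!d\alpha_1d\alpha_2\,\frac\Phi{\alpha_g}\,\delta(u-\alpha_1)\,,\qquad
W(u)=\int\!d\alpha_1d\alpha_2\,\frac\Phi{\alpha_g^2}\,\big[\delta(u-\alpha_1)-\delta(\bar u-\alpha_2)\big]\,.
\end{equation}

The Dirac equation, $in\!\cdot\!\partial\,q_-=-(\slashed n/2)\,i\slashed D_\perp q_+$, implies $\bar uU=Y-\Pi$. A second relation follows because the twist-two operators $\bar q(x)\slashed x\,q(-x)$ and $\bar q(x)\slashed x\gamma_5\,q(-x)$ have vanishing real-photon matrix elements on the light cone. Differentiating them with respect to $x_\perp$ gives $U=\Pi'-W$, where $W$ comes from the gauge link. Eliminating $\Pi$, we find $\bar uU'=Y'-W$. For~\eqref{eq:Phi} this reads
\begin{equation}
U'=60\,(1-8u+10u^2)-15\,(3\omega^V-\omega^A)\,(1-15u+45u^2-35u^3)\,.
\end{equation}
By charge conjugation $\psi^{(v)}(u)=[U(u)+U(\bar u)]/2$. The integration constant is fixed by $\int du\,\psi^{(v)}=0$, which holds because the local vector current does not create a real photon. The result is exactly~\eqref{eq:psiv}. This confirms the normalization and all signs in~\eqref{eq:tw3} and~\eqref{eq:Phi}.

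\end{document}
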